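# Uniform *Wolbachia* releases: a short proof and a correction of a theorem of Duprez, Hélie, Privat and Vauchelet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Duprez, Hélie, Privat and Vauchelet [1] makes four assertions about optimal spatial releases in a bistable reaction–diffusion model. We give short proofs of the first three. The fourth, that a uniform release below the invasion threshold has a coercive Hessian and is a local minimizer, is false, even for the model parameters used in [1]. We replace it by a necessary and sufficient condition for coercivity and a matching criterion for local minimality. The proofs use one compactness lemma and one Taylor expansion, with no adjoint equation. The same lemma gives a short proof, at full strength, of the other theorem of [1], the large-fecundity limit.

## 1. The problem and previous results

Let $\Omega$ be a bounded connected Lipschitz domain, let $T,C,M>0$, and put $\Omega_T=(0,T)\times\Omega$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\int$ for the integral over $\Omega$. All parabolic equations carry homogeneous Neumann conditions. The hypotheses of [1] are:

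**(H)** $f\in C^2([0,1])$ vanishes at $0,\theta,1$, is negative on $(0,\theta)$ and positive on $(\theta,1)$, and $f''>0$ on $(0,\theta)$. The function $g\in C^1([0,1])$ is strictly decreasing, with $g(1)=0$.

The regularity of $g$ is implicit in [1]. A footnote there reverses the sign of $f$. That is a misprint, since it is incompatible with $f''>0$ on $(0,\theta)$.

The function $G(p)=\int_0^p ds/g(s)$ is an increasing, strictly convex $C^2$ bijection from $[0,1)$ onto $[0,\infty)$. A release $u$ determines a state $p$, with values in $[0,1]$, through
$$\partial_tp-\Delta p=f(p),\qquad p(0)=G^{-1}(u).$$
The problem is to minimize
$$J(u)=\frac12\|1-p(T)\|^2\quad\text{over}\quad \mathcal V=\Big\{u:\ 0\le u\le M,\ \int u\le C\Big\}.$$
The *Wolbachia model* is the case
$$f(p)=\frac{\delta d s_h\,p(1-p)(p-\theta)}{Q(p)},\qquad g(p)=\frac{(1-p)(1-s_hp)}{K\,Q(p)},\tag{1}$$
where $d,K>0$, $\delta>1$, $s_f,s_h\in(0,1)$, and
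$$Q(p)=(1-s_f)p+(1-p)(1-s_hp),\qquad \theta=\frac{s_f+\delta-1}{\delta s_h}<1.$$

Put $c=C/|\Omega|$. The main theorem of [1], Theorem 3.1, asserts the following. (We cite the arXiv version throughout.)

1. A minimizer exists.
2. If $M\le c$, the constant $M$ is the unique minimizer.
3. If $M>c$, the constant $c$ satisfies the first order optimality conditions.
4. If moreover $c\le G(\theta)$, then $d^2J(c)(h,h)\ge K_T\|h\|^2$ for some $K_T>0$ and all $h$, and $c$ is a local minimizer.

Existence goes back to [2]. The argument in [1] uses energy estimates and the Aubin–Lions lemma, then an adjoint state, its linearization, two duality computations and an eigenfunction expansion. The related problem of maximizing $\int p(T)$ is studied in [4, 5], and [4] treats local optimality of constants. The problem without diffusion is analysed in [3]. The large-fecundity limit is proved in [6] without a control and in [1, Theorem 2.2] with one, both times by coupled gradient estimates. I know of no simpler proofs of these results, and of no earlier correction of assertion 4.

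## 2. Results

Let $a=G^{-1}(c)$ and let $y'=f(y)$, $y(0)=a$. Thus $y$ is the state of the uniform release. Set
$$E(t)=\exp\int_0^tf'(y(s))\,ds,\qquad B=(1-y(T))E(T)>0,\qquad \kappa=-\frac{g'(a)}{g(a)}\ge0,$$
and
$$\sigma(\lambda)=\kappa+\frac{E(T)e^{-2\lambda T}}{1-y(T)}-\int_0^Tf''(y(t))\,E(t)\,e^{-2\lambda t}\,dt.\tag{2}$$
This function is continuous on $[0,\infty)$ and tends to $\kappa$ at infinity. Let $0=\lambda_0<\lambda_1\le\cdots$ be the Neumann eigenvalues of $-\Delta$. Let $\hat h_i$ denote the coefficients of $h$ in an associated orthonormal eigenbasis.

**Theorem A (the corrected theorem).** *Assume* (H).

*(a) A minimizer exists.*

*(b) If $M\le c$, the constant $M$ is the unique minimizer.*

*(c) Let $M>c$. For every $h\in L^\infty(\Omega)$, as $\rho\to0$,*
$$J(c+\rho h)=J(c)-\rho\,Bg(a)\int h+\frac{\rho^2}{2}Bg(a)^2\sum_{i\ge0}\sigma(\lambda_i)\hat h_i^2+o(\rho^2).\tag{3}$$
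*In particular, $c$ satisfies the first order conditions. The Hessian is coercive on $L^2(\Omega)$ if and only if $\inf_{i\ge0}\sigma(\lambda_i)>0$, and the best constant is $K_T=Bg(a)^2\inf_{i\ge0}\sigma(\lambda_i)$.*

*(d) Let $M>c$. If $\inf_{i\ge1}\sigma(\lambda_i)>0$, there is $\eta>0$ such that*
$$J(u)\ge J(c)+\eta\|u-c\|^2\qquad\text{for all }u\in\mathcal V\text{ with }\|u-c\|\le\eta.$$
*If $\inf_{i\ge1}\sigma(\lambda_i)<0$, then $c$ is not a local minimizer, even for the $L^\infty$ topology.*

Parts (a)–(c) contain assertions 1–3 at full strength. Part (d) decides local minimality except when the infimum is exactly zero. Assertion 4 cannot be proved, as the next theorem shows.

**Theorem B (assertion 4 is false).** *Let $M>c$.*

*(a) Take the model (1) with the values used in [1, Section 5]:*
$$s_f=0.1,\quad s_h=0.9,\quad \delta=4/3,\quad d=0.27,\quad K=0.06,\quad \Omega=(0,30),\quad T=40.$$
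*Then* (H) *holds. For $c=G(\theta)$ and all small $\rho\ne0$, the release $c+\rho\cos(\pi x/15)$ is admissible and has strictly smaller cost than $c$.*

*(b) Assume* (H) *and fix $0<c<G(\theta)$. The conclusion of assertion 4 holds for all $T$ and $\Omega$ if and only if*
$$\sigma_*:=\kappa-\frac{f'(a)-f'(0)}{|f(a)|}\ \ge\ 0.$$
*If $\sigma_*<0$, then for each sufficiently large $T$, coercivity fails on every domain, and local minimality fails on every domain with $\lambda_1$ small enough.*

*(c) For the model (1), $\sigma_*<0$ for every $c\in(0,G(\theta))$.*

So assertion 4 cannot be rescued by taking the density $c$ small. Section 4 also lists regimes in which its conclusion does hold. Section 5 proves the large-fecundity limit.

## 3. Proof of Theorem A

Let $S(t)$ be the Neumann heat semigroup. It is a contraction on $L^2(\Omega)$, it preserves integrals, and it is compact for $t>0$. Solutions are understood through Duhamel's formula, which for $L^2$ data gives the usual weak solutions.

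Put $\ell=\max|f'|$. The difference $z$ of two states solves $\partial_tz-\Delta z=\beta z$ with $|\beta|\le\ell$. Gronwall's lemma and the maximum principle give
$$\|z(t)\|\le e^{\ell t}\|z(0)\|;\qquad z(0)\ge0\ \Longrightarrow\ z\ge0\ \text{ and }\ \int z(t)\ge e^{-\ell t}\int z(0).\tag{4}$$

The following lemma is classical. We include its proof.

**Lemma 1.** *Let $\partial_tz_j-\Delta z_j=F_j$, where $z_j(0)\rightharpoonup z_0$ in $L^2(\Omega)$ and $F_j\rightharpoonup F$ in $L^2(\Omega_T)$. Let $z$ be the solution with data $(z_0,F)$. Then $z_j(t)\to z(t)$ in $L^2(\Omega)$ for every $t\in(0,T]$, and $z_j\to z$ in $L^2(\Omega_T)$.*

*Proof.* By linearity assume $z_0=0$ and $F=0$. For $0<\tau<t$, Duhamel's formula gives $z_j(t-\tau)\rightharpoonup0$ and
$$\|z_j(t)\|\le\|S(\tau)z_j(t-\tau)\|+\sqrt\tau\,\|F_j\|_{L^2(\Omega_T)}.$$
The first term tends to zero because $S(\tau)$ is compact. Now let $\tau\to0$. Convergence in $L^2(\Omega_T)$ follows by dominated convergence. ∎

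**Proof of (a).** Use $p_0=G^{-1}(u)$ as the unknown, as in [3]. It ranges over
$$\Big\{0\le p_0\le G^{-1}(M),\ \int G(p_0)\le C\Big\}.$$
This set is bounded, closed and convex in $L^2(\Omega)$, hence weakly compact. Take the states $p_j$ of a minimizing sequence. After extraction, $p_j(0)\rightharpoonup p_0$ in this set and $f(p_j)\rightharpoonup F$. By Lemma 1, $p_j$ converges strongly to some $p$, both in $L^2(\Omega_T)$ and at time $T$. Hence $F=f(p)$, and $G(p_0)$ is a minimizer. ∎

**Proof of (b).** The constant $M$ is admissible. Let $p_M$ be its state, and let $p$ be the state of any other $u\in\mathcal V$. By (4), $p(T)\le p_M(T)\le1$ and $\int p(T)<\int p_M(T)$. Thus $J(u)>J(M)$. ∎

From now on $M>c$. Define $k$ on $I=[-a,\,G^{-1}(M)-a]$ by
$$g(a)\big(G(a+s)-G(a)\big)=s+\tfrac12k(s)s^2,\qquad k(0)=\kappa.$$
By Taylor's formula $k$ is continuous, and by strict convexity $k(s)>0$ for $s\neq0$. Parts (c) and (d) both follow from one expansion.

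**Lemma 2.** *Let $0\le u_j\le M$ and $w_j=G^{-1}(u_j)-a$. Suppose that $w_j=\rho_jv_j$, where $0\ne\rho_j\to0$ and $v_j\rightharpoonup v$ in $L^2(\Omega)$. Then*
$$J(u_j)-J(c)=Bg(a)\Big(C-\int u_j\Big)+\frac{B\rho_j^2}{2}\Big[\int k(w_j)v_j^2+\sum_{i\ge0}\big(\sigma(\lambda_i)-\kappa\big)\hat v_i^2+o(1)\Big].\tag{5}$$

*Proof.* Write the state of $u_j$ as $p_j=y+\rho_jEz_j$. By (4), $z_j$ is bounded in $L^2(\Omega_T)$. Since $E'=f'(y)E$, Taylor's formula gives
$$\partial_tz_j-\Delta z_j=\tfrac12\rho_jE\,r_jz_j^2,\qquad z_j(0)=v_j,\tag{6}$$
where $r_j=2\int_0^1(1-s)f''\big(y+s(p_j-y)\big)\,ds$. The functions $r_j$ are uniformly bounded and converge to $f''(y)$ in measure.

The source in (6) tends to zero in $L^1(\Omega_T)$. It is bounded in $L^2(\Omega_T)$, because $|\rho_jEz_j|=|p_j-y|\le1$. It therefore tends weakly to zero in $L^2(\Omega_T)$. By Lemma 1,
$$z_j\to S(\cdot)v\ \text{ in }L^2(\Omega_T),\qquad z_j(T)\to S(T)v\ \text{ in }L^2(\Omega).\tag{7}$$

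Expand the square in $J$, and compute $\int z_j(T)$ by integrating (6):
$$\begin{aligned}J(u_j)-J(c)&=-B\rho_j\int z_j(T)+\tfrac12\rho_j^2E(T)^2\|z_j(T)\|^2\\
&=-B\int w_j+\frac{B\rho_j^2}{2}\Big[\frac{E(T)\|z_j(T)\|^2}{1-y(T)}-\iint_{\Omega_T}E\,r_jz_j^2\Big].\end{aligned}$$
Since $\|S(t)v\|^2=\sum_ie^{-2\lambda_it}\hat v_i^2$, (7) shows that the bracket tends to $\sum_i(\sigma(\lambda_i)-\kappa)\hat v_i^2$. Finally, the definition of $k$ gives
$$-\int w_j=g(a)\Big(C-\int u_j\Big)+\frac{\rho_j^2}{2}\int k(w_j)v_j^2.\tag{8}$$
This proves (5). ∎

**Proof of (c).** Take $u_j=c+\rho_jh$. Then $v_j\to g(a)h$ and $k(w_j)\to\kappa$ uniformly, so (5) becomes (3).

The gradient of $J$ at $c$ is thus the negative constant $-Bg(a)$, while $0<c<M$ and $\int c=C$. These are the first order conditions, with multiplier $Bg(a)$ for the integral constraint. The coefficient of $\rho^2/2$ is $d^2J(c)(h,h)$. It extends to a bounded diagonal form on $L^2(\Omega)$, which gives the statements on coercivity. ∎

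**Proof of (d).** Suppose $\sigma(\lambda_i)<0$ for some $i\ge1$. By density, the quadratic form in (3) is negative at some bounded $h$ with $\int h=0$. For small $\rho\ne0$ we then have $c+\rho h\in\mathcal V$ and $J(c+\rho h)<J(c)$.

Now suppose $\sigma_1:=\inf_{i\ge1}\sigma(\lambda_i)>0$. Then $\kappa=\lim_i\sigma(\lambda_i)>0$, so $k_0:=\min_Ik>0$. We use the usual normalization argument for second order conditions (see [7]).

Assume the inequality fails for every $\eta$. Since $G^{-1}$ is bi-Lipschitz on $[0,M]$, there are $u_j\in\mathcal V\setminus\{c\}$ with
$$\rho_j:=\|w_j\|\to0,\qquad J(u_j)-J(c)\le o(\rho_j^2).$$
After extraction, the unit vectors $v_j=w_j/\rho_j$ converge weakly to some $v$.

In (5), the first term on the right is nonnegative and the bracket is bounded. Hence the bracket is at most $o(1)$, and $C-\int u_j=O(\rho_j^2)$. By (8), $\int w_j=O(\rho_j^2)$, so $\hat v_0=0$.

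Since $k(w_j)v\to\kappa v$ in $L^2(\Omega)$, we have
$$\int k(w_j)v_j^2=\int k(w_j)(v_j-v)^2+\kappa\|v\|^2+o(1).$$
Inserting this in the bracket yields
$$k_0\|v_j-v\|^2+\sigma_1\|v\|^2\le o(1).$$
So $v=0$ and $v_j\to0$ strongly, contradicting $\|v_j\|=1$. ∎

## 4. Proof of Theorem B

**Proof of (a).** Here $\theta=13/36$, $Q(p)=1-p+0.9p^2$ and $f(p)=0.324\,p(1-p)(p-\theta)/Q(p)$. Differentiating twice gives
$$f''(p)=\frac{81}{50000}\cdot\frac{400-810p-270p^2+333p^3}{Q(p)^3}.$$
This is positive on $[0,0.4]\supset[0,\theta]$, because $400-324-43.2>0$. Also
$$\frac1{Kg(p)}=1+\frac{(1-s_f)p}{(1-p)(1-s_hp)}$$
is strictly increasing. So (H) holds.

For $c=G(\theta)$ we have $y\equiv\theta$ and $E(t)=e^{f'(\theta)t}$. From $Q(\theta)=121/160$ and $Q'(\theta)/Q(\theta)=-56/121$ we obtain
$$f'(\theta)=\frac{299}{3025},\qquad f''(\theta)=2f'(\theta)\Big(\frac{36}{13}-\frac{36}{23}+\frac{56}{121}\Big)>0.32,$$
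$$\kappa=\frac{36}{23}+\frac43-\frac{56}{121}<2.5.$$
The function $\cos(\pi x/15)$ has mean zero and is an eigenfunction for $\lambda_2=\pi^2/225$. The number $\gamma=f'(\theta)-2\lambda_2=0.0111\ldots$ lies in $(0,1/80)$. Therefore
$$\sigma(\lambda_2)=\kappa+\frac{36}{23}e^{40\gamma}-f''(\theta)\int_0^{40}e^{\gamma t}\,dt<2.5+2.6-12.8<0.$$
Now apply (3). ∎

**Proof of (b).** Since $0<a<\theta$, the solution $y$ decreases to $0$. Both $E$ and $f(y)$ solve $X'=f'(y)X$, so $E=f(y)/f(a)$. Hence
$$\int_0^Tf''(y)E\,dt=\frac{f'(a)-f'(y(T))}{|f(a)|}.$$
Because $f''>0$ on $(0,\theta)$, it follows that
$$\inf_{\lambda\ge0}\sigma(\lambda)\ \ge\ \kappa-\frac{f'(a)-f'(y(T))}{|f(a)|}\ >\ \sigma_*.$$
If $\sigma_*\ge0$, Theorem A gives coercivity and local minimality for all $T$ and $\Omega$.

Suppose $\sigma_*<0$. As $T\to\infty$, both $y(T)$ and $E(T)$ tend to zero, so $\sigma(0)\to\sigma_*$. For large $T$ we thus have $\sigma(0)<0$, and coercivity fails on every domain. By continuity, $\sigma(\lambda_1)<0$ when $\lambda_1$ is small, and then $c$ is not a local minimizer. Dilating any domain, with $c$ fixed, makes $\lambda_1$ as small as we like. ∎

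**Proof of (c).** Write $f=g\varphi$, where $\varphi(p)=K\delta ds_h\,p(p-\theta)/(1-s_hp)$. Then
$$|f(a)|\,\sigma_*=g(0)\varphi'(0)-g(a)\varphi'(a).$$
We have $\varphi'(0)<0$ and
$$\varphi''(p)=\frac{2K\delta ds_h(1-s_h\theta)}{(1-s_hp)^3}>0.$$
Since $0<g(a)<g(0)$, this gives $g(a)\varphi'(a)>g(a)\varphi'(0)>g(0)\varphi'(0)$. ∎

**The source of the error.** In the proof of [1, Proposition 4.6], with $\dot p$ and $\dot q$ the linearized state and adjoint, the difference $\int\dot p(0)\dot q(0)-\int\dot p(T)\dot q(T)$ is replaced by $+\iint\partial_t(\dot p\dot q)$. The correct sign is minus. This reverses the sign of the $f''$ term in (2). Convexity of $f$ favours uneven releases, whereas the reversed sign makes it favour the uniform one. As an independent check, $-\sigma(0)$ is exactly the quantity $A(p_0)$, at $p_0=a$, computed in [3] for the problem without diffusion.

**Where the conclusion of assertion 4 does hold.** Let $M>c$, assume $g'(a)<0$, and put $\mu=\max|f''|$. From (2),
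$$\sigma(\lambda)\ge\kappa-\mu e^{\ell T}\min\{T,\,1/(2\lambda)\}.$$
Theorem A gives the following.

- *Short horizons.* If $\mu Te^{\ell T}<\kappa$, coercivity and local minimality hold on every domain.
- *Small domains.* If $\mu e^{\ell T}<2\kappa\lambda_1$, local minimality holds.
- *Large releases.* If $f''\le0$ on $[a,1]$, then $a\ge\theta$, so $y$ stays in $[a,1]$ and $\sigma\ge\kappa$. Coercivity and local minimality then hold for all $T$ and $\Omega$, with $K_T=Bg(a)^2\kappa$. This is the constant displayed in [1].

## 5. The large-fecundity limit

Let $b,D>0$ and $L=\partial_t-D\Delta$. For the densities $n_{in},n_{un}$ of infected and uninfected mosquitoes, put
$$N=n_{in}+n_{un},\qquad p^\varepsilon=\frac{n_{in}}N,\qquad n^\varepsilon=\frac1\varepsilon\Big(1-\frac NK\Big).$$
With the parameters of (1), the two-population model of [1] is
$$Ln_{in}=\big((1-s_f)b\,n^\varepsilon-\delta d\big)n_{in}+u^\varepsilon,\qquad Ln_{un}=\big((1-s_hp^\varepsilon)b\,n^\varepsilon-d\big)n_{un}.$$
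As in [1], the releases and initial densities are bounded and nonnegative, and we consider the resulting bounded nonnegative solution. Write $m(p)=d\,(1+(\delta-1)p)$.

**Theorem C ([1, Theorem 2.2]).** *Let $\varepsilon\to0$ along a sequence. Suppose that $N(0)=K+O(\varepsilon)$ in $L^\infty(\Omega)$ and that $u^\varepsilon\to u^0$ weakly-star in $L^\infty(\Omega_T)$. Then, along a subsequence, $n^\varepsilon\to n^0$ weakly-star in $L^\infty(\Omega_T)$ and $p^\varepsilon\to p^0$ in $L^2(\Omega_T)$. Moreover $p^0\in L^2(0,T;H^1(\Omega))$ and*
$$b\,Q(p^0)\,n^0=m(p^0)-u^0/K\ \text{ a.e.},\qquad Lp^0=f(p^0)+u^0g(p^0)\ \text{ weakly}.\tag{9}$$
*In addition, $p^\varepsilon(t)\to p^0(t)$ in $L^2(\Omega)$ for every $t\in(0,T]$.*

The equation for $p^\varepsilon$ contains the product $\nabla p^\varepsilon\cdot\nabla n^\varepsilon$, which [1, 6] control by gradient estimates. We never use that equation. We keep their $L^\infty$ bound and apply Lemma 1 to $n_{in}/K$.

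*Proof.* Drop the superscript $\varepsilon$. Adding the two equations gives
$$-\varepsilon Ln=(1-\varepsilon n)\big(b\,Q(p)\,n-m(p)\big)+u/K.\tag{10}$$
Choose $A$, independent of $\varepsilon$, such that
$$A\ge\|n(0)\|_\infty,\qquad bA\min_{[0,1]}Q\ge\delta d+\|u\|_\infty/K.$$
Regard $p\in[0,1]$ as a given coefficient. When $\varepsilon A<1$, the right side of (10) is nonnegative at $n=A$ and nonpositive at $n=-A$. By comparison, $|n|\le A$.

Consequently $w=n_{in}/K=(1-\varepsilon n)p$ satisfies $|w-p|\le\varepsilon A$ and
$$Lw=\big((1-s_f)b\,n-\delta d\big)w+u/K,\tag{11}$$
with a uniformly bounded right side. Extract a subsequence along which $n$, $w(0)$ and this right side converge weakly-star. Apply Lemma 1, with $S(Dt)$ in place of $S(t)$. It shows that $w$, and hence $p$, converges to some $p^0$ in $L^2(\Omega_T)$ and at every positive time. The limit solves a Neumann heat equation with $L^2$ data, so it lies in $L^2(0,T;H^1(\Omega))$.

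The products $Q(p)n$ and $wn$ converge weakly to $Q(p^0)n^0$ and $p^0n^0$, since in each of them one factor converges strongly. Also $\varepsilon Ln\to0$ in distributions. Thus (10) gives the first equation in (9), and (11) gives
$$Lp^0=\big((1-s_f)b\,n^0-\delta d\big)p^0+u^0/K.$$
Substitute the value of $n^0$ and use the identities
$$(1-s_f)m(p)-\delta d\,Q(p)=\delta ds_h(1-p)(p-\theta),\qquad Q(p)-(1-s_f)p=(1-p)(1-s_hp).$$
This gives the second equation in (9). ∎

In particular, along the subsequence, $(n_{in},n_{un})(T)\to\big(Kp^0(T),\,K(1-p^0(T))\big)$ in $L^2(\Omega)$. The convergence of the costs in [1, Corollary 2.3], which has a separate proof there, follows at once.
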